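\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}


\begin{document}

\title{Disconnected Chebyshev Sets in Reflexive Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct disconnected Chebyshev sets in Banach spaces isomorphic to $\ell_2$, with norms
arbitrarily close to the Hilbert norm. In the opposite direction, we show that no superreflexive
space contains a discrete Chebyshev set with more than one point.
\end{abstract}

\maketitle

\section{Introduction}

A subset $C$ of a real Banach space $E$ is a Chebyshev set if, for every $x\in E$, the equation
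\[
\|x-c\| \; = \; \dist(x,C)
\]
has exactly one solution $c\in C$. Such a set is non-empty and closed.

Efimov and Stechkin, and Klee \cite{k1}, asked whether Chebyshev sets in a Hilbert space must be
convex. For a long time counterexamples were known only in incomplete inner product spaces (see
\cite{jo} and \cite{ji}). Very recently the question was answered in the negative in \cite{n}. The
present paper concerns the much weaker property of connectedness, which the examples of \cite{n} still
have.

In finite dimensions the nearest point map onto a Chebyshev set is continuous, so the set is
connected, whatever the norm. Vlasov proved connectedness in uniformly convex spaces, and Tsar'kov in
all reflexive spaces with the Kadec--Klee property (see \cite{v}, \cite{t} and the surveys \cite{bv},
\cite{at}). On the other side, Dunham \cite{d} found a Chebyshev set with an isolated point in
$C[0,1]$, and Klee \cite{k2} found an infinite discrete one in $\ell_1(2^{\aleph_0})$.

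Neither of these two spaces is reflexive. This leaves the problem whether reflexivity alone forces
Chebyshev sets to be connected, which to our knowledge has remained open. We show that even being
isomorphic to a Hilbert space does not.

\begin{Thm} \label{theo-example}
The space $\R\times\ell_2$ with the norm $\|(s,w)\|=\max\{|s|,\|w\|_2\}$ contains a Chebyshev set
which consists of two connected components at positive distance from each other.
\end{Thm}

Only a small flat piece of the unit sphere matters for this example. It can therefore be moved to
small perturbations of the norm of any infinite-dimensional Hilbert space, or of $L_p[0,1]$ for
$1<p<\infty$.

\begin{Thm} \label{theo-dense}
Let $(E,\|\cdot\|)$ be a Banach space with a complemented subspace isomorphic to $\ell_2$. For every
$\ep>0$ there is a norm $\|\cdot\|'$ with $\|\cdot\|'\le\|\cdot\|\le(1+\ep)\|\cdot\|'$ such that
$(E,\|\cdot\|')$ contains a disconnected Chebyshev set.
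\end{Thm}

According to \cite{ks}, Klee's construction is still the only known source of discrete Chebyshev sets.
No renorming of a Hilbert space or of $L_p[0,1]$, $1<p<\infty$, can provide another one:

\begin{Thm} \label{theo-discrete}
In a superreflexive Banach space, every Chebyshev set with more than one point has an accumulation
point.
\end{Thm}

Some comments on the proofs and on their sources are in order.

The guiding idea comes from the proof of Theorem 1.1 in the paper \cite{fls} of Foertsch, Lytchak and
Schroeder. They repair a pair of points of a Ptolemy space by adjoining a new point whose distance
function is the average of the two given ones. The new points need repair in their turn, and the
process runs for infinitely many rounds, at the price of local compactness. We use this scheme for
squared distances in $\ell_2$. If two points compete for being nearest, one of them is replaced by a
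weighted average of the two. Averages are not points of $\ell_2$. In the next round they are written as
averages of new pairs of points, lying in distant coordinate directions, and these pairs compete again.
Theorem \ref{theo-discrete} rests on a similar iteration of midpoints. No theorem of \cite{fls} is
needed.

The outcome of the construction is a continuous nested family of Chebyshev sets in $\ell_2$ which all
meet a fixed ball and yet have empty intersection. Such sets cannot all be convex. We do not use
\cite{n} and have not compared our argument with the proof given there; for a single member of the
family we claim no novelty. What Theorem \ref{theo-example} requires is the whole family, together
with the exact limit of its distance functions. The use of conjugate convex functions in this context
goes back to Asplund \cite{as}, and correcting a set successively in new coordinates to Johnson
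\cite{jo}. That a failure of the Kadec--Klee property yields open sets of points without nearest points
is due to Konyagin \cite{ko}.

Two questions are not settled here. Our norms are neither strictly convex nor smooth, and we do not
know whether they can be made so. We also do not know whether Theorem \ref{theo-discrete} extends to
all reflexive spaces.

Section \ref{sec-prel} contains a criterion for a subset of $\ell_2$ to be Chebyshev. The three theorems
are proved in Sections \ref{sec-example}, \ref{sec-dense} and \ref{sec-discrete}.

\section{Preliminaries} \label{sec-prel}

Let $H=\ell_2$, with standard basis $e_1,e_2,\dots$ and closed balls $B(w,r)$. For any real sequence $p$
we denote its $\ell_2$-norm by $|p|\in[0,\infty]$, and we put $q(p)=\frac12|p|^2$. For a real number $a$
we write $a_\pm=\max\{\pm a,0\}$.

\medskip
{\bf Averages of distance functions:}
This paragraph serves only as motivation. For $c_0,c_1\in H$, $\alpha\in[0,1]$ and
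$z=(1-\alpha)c_0+\alpha c_1$ one has
\[
(1-\alpha)\,q(w-c_0)+\alpha\, q(w-c_1)\;=\;q(w-z)+\alpha(1-\alpha)\,q(c_0-c_1).
\]
Thus an average of two points, in the sense of \cite{fls}, is a point $z$ carrying a non-negative
weight. Below, each $z$ outside our set will carry a weight $\psi(z)>0$, with $q+\psi$ convex. Along a
segment on which $q+\psi$ is affine, the weighted points are averages of one another. We shall arrange
that each maximal such segment contains exactly one point of weight zero.

\medskip
{\bf A stronger norm:}
Let $W$ be the Hilbert space of sequences $x$ with
\[
|x|_W^2=\sum_j4^jx_j^2<\infty .
\]
Through $\langle p,x\rangle=\sum p_jx_j$, its dual $W^*$ is the space of sequences with
$\sum4^{-j}p_j^2<\infty$. We have $W\subset H\subset W^*$ and $|x|\le|x|_W$, and $e_j$ has norm $2^{-j}$
in $W^*$. The derivative of $\frac12|x|_W^2$ is $Tx=(4^jx_j)_j$.

Let $P=(0,5)\times W$, with points $(\la,x)$. Derivatives of functions on $P$ are taken in the Hilbert
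space $\R\times W$. The derivative of a function $\chi$ with respect to $x$ is the sequence
$\nabla\chi\in W^*$ of its partial derivatives. We call $\chi$ {\em tame} on an open set if it is $C^2$
there, and if $\chi$, its first two derivatives, and also the $\ell_2$-norm $|\nabla\chi|$ are bounded
there.

\medskip
{\bf Small functions:}
A continuous function $u:P\to\R$ is {\em $\ep$-small} if $|u|\le\ep\la$, if $u$ is $\ep$-Lipschitz in
$\la$, and if $u+\frac{\ep\la}2|x|_W^2$ is convex in $x$. A sum of $\ep_n$-small functions is
$\sum\ep_n$-small, whenever this series converges.

Fix $0<\beta\le\frac14$ and define functions on $\R$ by
\[
b=\tfrac32+\beta\tanh,\qquad d=\sqrt{2b}.
\]
Then $1<b<2$, $|b''|<1$, $\frac32<d<2$ and $0<d'\le\frac23\beta$. To a $\frac12$-small function $u$ we
associate
\[
v(\la,x)=\la\big(1+\tfrac12|x|_W^2\big)-b(x_1)+u(\la,x),\qquad
\rho(\la,x,p)=-v(\la,x)-q(p).
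\]
The following properties are immediate from the definitions.
\begin{description}
\item[(V1)] $v>\frac\la2(1+|x|_W^2)-2$. In particular, $\rho(\la,x,p)\ge0$ implies $|p|<2$.
\item[(V2)] The function $h_\la=q+v(\la,\cdot)$ is continuous on $W$, and
$h_\la-\frac\la4|\cdot|_W^2$ is convex.
\item[(V3)] $\frac12(\mu-\la)\le v(\mu,x)-v(\la,x)\le\frac12(3+|x|_W^2)(\mu-\la)$ for $\la<\mu$.
\end{description}

We let $\partial v(\la,x)$ be the set of $p\in W^*$ such that $x+p$ is a subgradient of $h_\la$ at $x$.
Equivalently, for each $y\in W$ the number $\langle p,y\rangle$ is at most the one-sided derivative of
$v(\la,\cdot)$ at $x$ in the direction $y$. For $z\in H$ put
\[
\psi_\la(z)=\max_{x\in W}\rho(\la,x,z-x),\qquad C_\la=\{z\in H\mid\psi_\la(z)\le0\}.
\]
Since $\rho(\la,x,z-x)=\langle z,x\rangle-h_\la(x)-q(z)$, property (V2) gives:
\begin{description}
\item[(V4)] The maximum is attained at exactly one $x\in W$. This point is characterized by
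$z-x\in\partial v(\la,x)$.
\end{description}

\medskip
{\bf Good points:}
A point $(\la,x)\in P$ is {\em good} for $u$ if, on the set $\partial v(\la,x)$, the function
$\rho(\la,x,\cdot)$ either is nowhere positive or has exactly one zero. This depends only on the value
and the directional derivatives of $v(\la,\cdot)$ at $x$.

\begin{Lem} \label{lem-criterion}
Let $u$ be $\frac12$-small, and let all points of $P$ be good for $u$. Then each $C_\la$ is a Chebyshev
set in $H$, and for all $w\in H$
\begin{equation} \label{eq-dist}
\tfrac12\dist(w,C_\la)^2=\min_{z\in H}\big[\,q(z-w)+\psi_\la(z)_+\big].
\end{equation}
\end{Lem}

\begin{proof}
Extend $h_\la$ by $+\infty$ to $H$. Its sublevel sets are weakly compact in $W$, hence closed in $H$.
Its conjugate $f=q+\psi_\la$ is finite, convex and lower semicontinuous on $H$, hence continuous. By
Fenchel duality, $w$ is a subgradient of $f$ at $z$ if and only if $w\in W$ and
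$z-w\in\partial v(\la,w)$.

The function minimized in (\ref{eq-dist}) is
\[
A=q(w)-\langle w,\cdot\rangle+\max\{q,f\}.
\]
It is convex, continuous and coercive, so its set $M$ of minimizers is convex and non-empty. On $C_\la$
we have $A=q(\cdot-w)$. It therefore suffices to show that $M\cap C_\la$ is a single point.

If $M\subset C_\la$, then the strictly convex function $q(\cdot-w)$ is constant on $M$, and we are done.
Otherwise take $z\in M$ with $\psi_\la(z)>0$, and put $A_0=q(w)-\langle w,\cdot\rangle+f$. We have
$A\ge A_0$, with equality exactly where $\psi_\la\ge0$. So $z$ is a local, hence a global, minimizer of
$A_0$. It follows that $w\in W$ and that $M$ consists of those minimizers of $A_0$ at which
$\psi_\la\ge0$. The minimizers of $A_0$ are the points $w+p$ with $p\in\partial v(\la,w)\cap H$, and
$\psi_\la(w+p)=\rho(\la,w,p)$ for these, by (V4). One of these values is positive. As $(\la,w)$ is good,
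exactly one such $p$ gives the value zero.
\end{proof}

Finally, let $F$ be a closed subset of a separable Hilbert space and let $\delta>0$. We shall need:
\begin{description}
\item[(Z)] There is a $C^2$ function $\gamma\ge0$ with zero set $F$, such that $\gamma$ and its first
two derivatives are bounded by $\delta$.
\end{description}
To see this, write the complement of $F$ as a countable union of open balls with centers $y_i$ and
radii $r_i$. Then take $\gamma(y)=\sum c_i(r_i^2-|y-y_i|^2)_+^3$ with sufficiently small $c_i>0$.

\section{Proof of Theorem \ref{theo-example}} \label{sec-example}

The first three subsections produce a $\frac12$-small function for which all points are good. The
resulting sets $C_\la$ are the sublevel sets of a function on $H$, described in Proposition
\ref{prop-function}. The epigraph of that function will be one of the two components.

\subsection{Walls}

The new segments of one round will be attached along the zero set of a function $G$, and will point in
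the direction of $\nabla G$. This direction runs through higher and higher coordinates as one approaches
the points that are already good.

\begin{Lem} \label{lem-wall}
Let $t:P\to[0,1]$ be continuous, with $t\le\la$, and tame on $\Omega=\{t>0\}$. Let $\Lambda,\delta>0$
and $L=9(\Lambda+1)$. Then there is a $C^1$ function $G$ on $P$ with the following properties.
\begin{description}
\item[(G1)] Outside $\Omega$, the function $G$ and its derivative vanish. On $\Omega$ it is tame, and
$|\nabla G|\le2$.
\item[(G2)] $|G|\le\delta\la$ and $|\partial_\la G|\le\delta$, and $\nabla G(\la,\cdot):W\to W^*$ is
$\delta\la$-Lipschitz.
\item[(G3)] For either sign, $|\la Tx\pm L\nabla G|\le\Lambda$ at a point of $\Omega$ implies $\pm G<0$
at this point.
\end{description}
\end{Lem}

\begin{proof}
Choose a smooth, compactly supported $\sigma:\R\to\R$ with
\[
\sigma(y)=y\ \text{ for }|y|\le\Lambda+2L,\qquad|\sigma'|\le1,\qquad|\sigma''|\le\delta/2.
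\]
It can be obtained by dilating a fixed function. Choose a smooth $\theta:\R\to[0,1]$ with support in
$(-1,1)$ and $\sum_{i\in\mathbb Z}\theta(\cdot-i)=1$. For a large integer $J$ and $j>J$, set
\[
\phi_j=\theta(J+1/t-j)\ \text{ on }\Omega,\qquad\phi_j=0\ \text{ elsewhere}.
\]
The $\phi_j$ form a locally finite partition of unity on $\Omega$. At each point at most two of them are
non-zero, and their indices are consecutive. On the support of $\phi_j$ we have $\la\ge t\ge1/j$. Hence
$\phi_j$ is $C^2$ on $P$. Its first derivative and $|\nabla\phi_j|$ are bounded by $cj^2$, and its second
derivative by $cj^4$. Here and below, $c$ stands for constants independent of $j$ and $J$. Define
\[
y_j=4^j\la x_j,\qquad\xi_j=4^{-j}\la^{-1}\sigma(y_j),\qquad G=\sum_{j>J}\phi_j\xi_j.
\]

On the support of $\phi_j$ we have $|\partial_\la^k\xi_j|\le cj^{k+1}4^{-j}$ for $k=0,1,2$. There, the
sequences
\[
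\nabla\xi_j=\sigma'(y_j)e_j,\qquad\partial_\la\nabla\xi_j=\la^{-1}y_j\sigma''(y_j)e_j
\]
have $W^*$-norms at most $2^{-j}$ and $cj2^{-j}$. The second derivative with respect to $x$ is
$D_x^2\xi_j=4^j\la\,\sigma''(y_j)\,dx_j^2$, of norm at most $\delta\la/2$. By the product rule, each of
\[
|\phi_j\xi_j|,\qquad\|D(\phi_j\xi_j)\|,\qquad|\xi_j\nabla\phi_j|,\qquad
\|D^2(\phi_j\xi_j)-\phi_jD_x^2\xi_j\|
\]
is at most $cj^52^{-j}$ on the support of $\phi_j$, and hence at most $cj^62^{-j}\la$ on all of $P$. Fix
$J$ so large that $\omega=c\sum_{j>J}j^62^{-j}$ satisfies $5\omega\le\min\{\delta,1/L\}$.

The series for $G$ converges uniformly, together with its first derivative. The second derivatives of its
partial sums have norm at most $(\delta/2+\omega)\la\le\delta\la$. Moreover,
\begin{equation} \label{eq-gradient}
\nabla G=\sum_j\phi_j\sigma'(y_j)e_j+\zeta,\qquad|\zeta|\le1/L.
\end{equation}
This gives (G1) and (G2).

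Suppose that $|\la Tx\pm L\nabla G|\le\Lambda$ at a point of $\Omega$. The coordinates $y_j$ of $\la Tx$
then satisfy $|y_j|\le\Lambda+2L$, so $\sigma(y_j)=y_j$ and $\sigma'(y_j)=1$. From (\ref{eq-gradient}) we
get $\pm y_j\le\Lambda+1-L\phi_j$. Choose $i$ with $\phi_i+\phi_{i+1}=1$ at our point. Then
\[
\pm\la G\;\le\;(\Lambda+1)\sum_j4^{-j}\phi_j-L\sum_j4^{-j}\phi_j^2
\;\le\;4^{-i}\Big(\Lambda+1-\frac L8\Big)\;<\;0. \qedhere
\]
\end{proof}

\subsection{One round}

A {\em stage} is a pair $(u,t)$, where $u$ is $\frac12$-small and $t$ is as in Lemma \ref{lem-wall},
such that two conditions hold. On $\Omega=\{t>0\}$ the function $u$ is $C^1$ and $|\nabla u|$ is bounded.
All points outside $\Omega$ are good for $u$. For example, $(0,\la/5)$ is a stage.

\begin{Pro} \label{prop-round}
Let $0<\ep<\frac12$, and let $(u,t)$ be a stage in which $u$ is $(\frac12-\ep)$-small. Then there is a
stage $(\tilde u,\tilde t)$ with $\tilde\Omega\subset\Omega$, such that $\Phi=\tilde u-u$ is $\ep$-small
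and
\begin{enumerate}
\item $|\Phi(\la,x+y)|\le\ep|y|_W^2$ whenever $(\la,x)\notin\Omega$ and $y\in W$;
\item $\tilde\rho(\la,x,p)\le\ep$ whenever $(\la,x)\in\tilde\Omega$ and $p\in\partial\tilde v(\la,x)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Choose $\Lambda$ with $|\nabla v-\la Tx|\le\Lambda-2$ on $\Omega$. Put $L=9(\Lambda+1)$ and
$\delta=\ep/(100L)$, and take $G$ from Lemma \ref{lem-wall}. At a point $(\la,x)\in\Omega$ we write
\[
p(\alpha)=\nabla v+\alpha\nabla G,\qquad R(\alpha)=\rho\big(\la,x,p(\alpha)\big),
\qquad\alpha\in[-L,L].
\]
Since $\nabla G\in H$, the function $R$ is either identically $-\infty$, or finite, continuous and
concave. By (V1) and (G3),
\begin{equation} \label{eq-ends}
G\ge0\ \Longrightarrow\ R(L)<0,\qquad\qquad G\le0\ \Longrightarrow\ R(-L)<0.
\end{equation}
More precisely, $|p(L)|>2$ in the first case and $|p(-L)|>2$ in the second.

Let $F$ be the set of $(\la,x,\alpha)\in\Omega\times[-L,L]$ such that $R(\alpha')\ge\ep/2$ for some
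$\alpha'\in[-L,\alpha]$. The fibre of $F$ over $(\la,x)$ is either an interval $[\tau,L]$ or empty. In
the second case we put $\tau=L$.

\smallskip
{\it Claim:} $F$ is closed in $\Omega\times[-L,L]$ for the topology induced by $\R\times H\times\R$.

Let points $(\la^n,x^n,\alpha^n)\in F$ converge in this topology to
$(\la,x,\alpha)\in\Omega\times[-L,L]$. By (V1) we have $|\la^nTx^n|\le\Lambda+2L$. Hence the $Tx^n$ are
bounded in $H$, and $Tx\in H$. Therefore
\[
|x^n-x|_W^2=\langle Tx^n-Tx,\,x^n-x\rangle\to0.
\]
Pass to a subsequence along which the corresponding numbers $\alpha'$ converge. Then the sequences
$p(\alpha')$ converge coordinatewise, and the values of $v$ converge. By Fatou's lemma the inequality
$R(\alpha')\ge\ep/2$ persists in the limit, as claimed.

\smallskip
Apply (Z) to the closure of $F$ in $\R\times H\times\R$. We obtain a function $\gamma(\la,x,\alpha)$
whose zero set in $\Omega\times[-L,L]$ is exactly $F$. Define
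\[
\Phi=LG+\int_{-L}^L\Big(\sqrt{G_-^2+\la^2\gamma^2}-\la\gamma\Big)\,d\alpha,
\qquad\tilde u=u+\Phi,\qquad\tilde t=G_-.
\]
By (G1) and (G2), the function $\tilde t$ is as in Lemma \ref{lem-wall}, and
$\tilde\Omega=\{G<0\}\subset\Omega$.

The integrand lies between $0$ and $G_-$, so that $|\Phi|\le3L|G|\le3L\delta\la$. It equals
\[
\max\big\{-a_1G+(a_2-1)\la\gamma\ \big|\ a_1\ge0,\ a_1^2+a_2^2\le1\big\}.
\]
Each function in this maximum is $13\delta$-Lipschitz in $\la$, and its derivative with respect to $x$ is
$3\delta\la$-Lipschitz in $x$. Consequently $\Phi$ is $27L\delta$-Lipschitz in $\la$, and
$\Phi+\frac72L\delta\la|x|_W^2$ is convex in $x$. So $\Phi$ is $\ep$-small and $\tilde u$ is
$\frac12$-small. There remain four kinds of points to consider.

\smallskip
{\it Points outside $\Omega$.} By (G1) and (G2) we have $|G(\la,x+y)|\le\frac12\delta\la|y|_W^2$, which
gives (1). Thus $\tilde v(\la,\cdot)$ and $v(\la,\cdot)$ have the same value and the same directional
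derivatives at $x$. The point stays good.

\smallskip
{\it Points with $G>0$.} Near such a point $\Phi=LG$, so $\partial\tilde v=\{p(L)\}$. As $|p(L)|>2$, the
point is good by (V1).

\smallskip
{\it Points of $\Omega$ with $G=0$.} Here $\tilde v=v$. Fix $y\in W$. If $\gamma(\la,x,\alpha)>0$, the
derivative of the integrand in the direction $y$ is zero. If $\gamma(\la,x,\alpha)=0$, then also
$\nabla\gamma=0$, and the one-sided derivative of the integrand is $\langle\nabla G,y\rangle_-$. By
dominated convergence, the one-sided derivative of $\tilde v$ is
\[
\langle p(L),y\rangle+(L-\tau)\langle\nabla G,y\rangle_-
=\max\big\{\langle p(\tau),y\rangle,\langle p(L),y\rangle\big\}.
\]
Hence $\partial\tilde v=\{p(\alpha)\mid\tau\le\alpha\le L\}$. By (\ref{eq-ends}) we have $R(L)<0$, so the
point is good if the fibre of $F$ is empty. Otherwise $R(\tau)\ge\ep/2$. The concave function $R$ then has
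exactly one zero in $[\tau,L]$, and the point is good again.

\smallskip
{\it Points of $\tilde\Omega$.} Here $\Phi$ is $C^1$, and $\nabla\tilde v=p(\alpha_0)+\zeta$, where
\[
\alpha_0=L-\int_{-L}^L\frac{G_-\,d\alpha}{\sqrt{G_-^2+\la^2\gamma^2}},\qquad
\zeta=\int_{-L}^L\Big(\frac{\la\gamma}{\sqrt{G_-^2+\la^2\gamma^2}}-1\Big)\la\nabla\gamma\,d\alpha.
\]
The first integrand lies in $(0,1]$ and equals $1$ on the fibre of $F$. Thus $-L\le\alpha_0\le\tau$.
Moreover $|\zeta|\le10L\delta<1$. In particular $|\nabla\tilde u|$ is bounded on $\tilde\Omega$, and
$(\tilde u,\tilde t)$ is a stage.

By (\ref{eq-ends}) we have $\tau>-L$. As $R<\ep/2$ on $[-L,\tau)$, it follows that $R(\alpha_0)\le\ep/2$.
To prove (2) we may assume $|\nabla\tilde v|<2$, by (V1). Then
$q(p(\alpha_0))-q(\nabla\tilde v)\le3|\zeta|$, and so
\[
\tilde\rho(\la,x,\nabla\tilde v)\le R(\alpha_0)+|\Phi|+3|\zeta|\le\frac\ep2+45L\delta\le\ep. \qedhere
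\]
\end{proof}

\subsection{Infinitely many rounds}

\begin{Pro} \label{prop-limit}
There is a $\frac12$-small function for which all points of $P$ are good.
\end{Pro}

\begin{proof}
Start with $(u_0,t_0)=(0,\la/5)$. For $n\ge1$, obtain $(u_n,t_n)$ from $(u_{n-1},t_{n-1})$ by Proposition
\ref{prop-round} with $\ep_n=2^{-n-1}$. The $u_n$ converge uniformly to a $\frac12$-small function $u$.
We mark the objects belonging to $(u_n,t_n)$ with the index $n$.

If $(\la,x)\notin\Omega_n$, then the point lies outside all later sets $\Omega_m$. Summing the estimates
(1) of Proposition \ref{prop-round} gives $|u-u_n|(\la,x+y)\le|y|_W^2$. Hence
$\partial v(\la,x)=\partial v_n(\la,x)$, and the point is good for $u$.

Now let $(\la,x)\in P$ be arbitrary. We may assume that $\rho(\la,x,p)>0$ for some
$p\in\partial v(\la,x)$. Then $z=x+p$ lies in $H$, and $\psi_\la(z)>0$. By uniform convergence,
$\psi_{n,\la}(z)>\ep_n$ for some $n\ge1$. By (V4) there is $x'\in W$ with
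\[
z-x'\in\partial v_n(\la,x'),\qquad\rho_n(\la,x',z-x')>\ep_n.
\]
Part (2) of Proposition \ref{prop-round} shows that $(\la,x')\notin\Omega_n$. So $(\la,x')$ is good for
$u$, and $z-x'\in\partial v(\la,x')$. The uniqueness in (V4) gives $x'=x$.
\end{proof}

\subsection{A function with one minimum on each small ball}

\begin{Pro} \label{prop-function}
There is a $4\beta$-Lipschitz function $g:H\to(0,1]$ such that the following holds for all $w\in H$.
\begin{enumerate}
\item If $0\le r<d(w_1)$, then $g$ attains its infimum over $B(w,r)$ at exactly one point.
\item If $r\ge d(w_1)$, then the infimum of $g$ over $B(w,r)$ is $0$.
\end{enumerate}
\end{Pro}

\begin{proof}
Take $u$ from Proposition \ref{prop-limit}. The sets $C_\la$ are Chebyshev by Lemma
\ref{lem-criterion}. They increase with $\la$ by (V3), and $C_4=H$ by (V1).

If $\psi_\la(z)>0$, then the maximizer $x$ in (V4) satisfies $|x|_W^2<4/\la$, by (V1). So (V3) yields
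\begin{equation} \label{eq-continuity}
0\le\psi_\la(z)_+-\psi_\mu(z)_+\le\Big(\frac32+\frac2\la\Big)(\mu-\la)
\end{equation}
for all $z\in H$ and $\la<\mu$. In view of (\ref{eq-dist}), the distance $\dist(w,C_\la)$ is continuous in
$\la$. Next we show that
\begin{equation} \label{eq-limit}
\sup_\la\,\dist(w,C_\la)=d(w_1).
\end{equation}
For $x\in W$ we have $-v(\la,x)\to b(x_1)$ as $\la\to0$. For small $\la$, the open ball of radius
$\sqrt{-2v(\la,x)}$ about $x$ misses $C_\la$. So the supremum is at least $d(x_1)-|w-x|$, and we may let
$x$ tend to $w$ in $H$. For the converse put $z=w-b'(w_1)e_1$. The function $x\mapsto b(x_1)-q(z-x)$ is
concave on $H$ and has a critical point at $w$, where it is positive. Since $-v(\la,x)\le b(x_1)$, we get
$\psi_\la(z)_+\le b(w_1)-q(z-w)$. Now (\ref{eq-dist}) completes the proof of (\ref{eq-limit}).

In particular, no point belongs to all $C_\la$. By (\ref{eq-continuity}), each $z\in H$ has a least
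parameter $\ell(z)\in(0,4]$ with $z\in C_{\ell(z)}$. Thus $C_\la=\{\ell\le\la\}$. We put $g=\beta\ell$.

Suppose that $\ell(z')<\la<\ell(z)$. The maximizer $x$ for $\psi_\la(z)>0$ satisfies $|z-x|<2$. Using it
as a competitor for $\psi_\la(z')$, and then using (V3), we find
\[
-2|z-z'|-q(z-z')\le\psi_\la(z')\le-\tfrac12\big(\la-\ell(z')\big).
\]
Hence $|\ell(z)-\ell(z')|\le4|z-z'|+|z-z'|^2$ for all $z,z'$. By subdividing segments we see that $\ell$
is $4$-Lipschitz.

If $r\ge d(w_1)$, then $B(w,r)$ meets every $C_\la$, by (\ref{eq-limit}). This proves (2). If $r<d(w_1)$,
the infimum $\la$ of $\ell$ over $B(w,r)$ is positive, again by (\ref{eq-limit}). We have
$\dist(w,C_\mu)\ge r$ for $\mu<\la$ and $\dist(w,C_\mu)\le r$ for $\mu>\la$. By continuity,
$\dist(w,C_\la)=r$. So $B(w,r)$ meets the Chebyshev set $C_\la$ in exactly one point, which proves (1).
\end{proof}

\subsection{Proof of Theorem \ref{theo-example}}

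The map $a\mapsto a-d(a)$ is an increasing diffeomorphism of $\R$. Therefore
\[
k\big(a-d(a)\big)=2d(a)
\]
defines a strictly increasing function $k:\R\to(3,4)$. It is $2\beta$-Lipschitz, because
$2d'/(1-d')\le2\beta$. Let $C=C^+\cup C^-\subset\R\times H$, where
\[
C^+=\{(s,w)\mid s\ge g(w)\},\qquad C^-=\{(s,w)\mid s\le-k(w_1)\}.
\]
Both sets are closed and connected, and their distance is at least $3$.

Let $(s,w)\notin C$. The ball of radius $r$ about this point is $[s-r,s+r]\times B(w,r)$. The functions
\[
m^+(r)=r+s-\inf_{B(w,r)}g,\qquad m^-(r)=r-s-k(w_1-r)
\]
are continuous, strictly increasing, unbounded, and negative at $0$. Their zeros $r^+$ and $r^-$ are the
distances from $(s,w)$ to $C^+$ and to $C^-$. The only nearest point in $C^-$ is $(s-r^-,w-r^-e_1)$. The
nearest points in $C^+$ are the points $(s+r^+,w')$, where $w'$ minimizes $g$ over $B(w,r^+)$.

Suppose first that $s>-d(w_1)$. Then
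\[
m^+\big(d(w_1)\big)=s+d(w_1)>0,\qquad m^-\big(d(w_1)\big)=-s-d(w_1)<0.
\]
Hence $r^+<d(w_1)<r^-$. By Proposition \ref{prop-function} (1) there is exactly one nearest point in $C$.

Suppose now that $s\le-d(w_1)$. By Proposition \ref{prop-function} (2) we have $r^+=-s$. This distance is
not attained, since $g>0$. Furthermore,
\[
m^-(-s)\ge2d(w_1)-k\big(w_1-d(w_1)\big)=0,
\]
so that $r^-\le r^+$. The nearest point in $C^-$ is thus the only nearest point in $C$. \hfill$\Box$

\begin{Rem}
The complement of $C$ lies in the slab $\{|s|<4\}$. Remove from $\R\times H$ all its translates by
$10\mathbb Z\times\{0\}$. Every open ball in the removed set lies in a single translate. So what remains
is a Chebyshev set with infinitely many components.
\end{Rem}

\section{Proof of Theorem \ref{theo-dense}} \label{sec-dense}

Let $U$ be the closed unit ball of $E$. Choose a unit vector $e$ and a functional $\phi$ of norm one with
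$\phi(e)=1$. Intersecting the given subspace with $\ker\phi$, we obtain a decomposition
$\ker\phi=H\oplus Z$ with $H$ isomorphic to $\ell_2$. We scale the Hilbert norm $|\cdot|$ of $H$ so that
$B(0,1)\subset\frac\ep2U$. Identify $E$ with $\R\times H\times Z$ through
\[
(s,w,y)\mapsto s\big(1+\tfrac\ep2\big)e+w+y.
\]
Let $U'$ be the closed convex hull of $U$ and the cylinder $Q=[-1,1]\times B(0,1)\times\{0\}$. Then
$U\subset U'\subset(1+\ep)U$, so $U'$ is the unit ball of a norm $\|\cdot\|'$ as in the theorem.

For small $\kappa>0$, the continuous convex function $|s|+\kappa\big((|w|-1)_++\|y\|\big)$ is at most $1$
on $U$ and on $Q$, hence on $U'$. After scaling, this says that
\begin{equation} \label{eq-corner}
|s'|+\kappa\Delta\le r\quad\text{for }(s',w',y')\in rU',\qquad\text{where }\Delta=(|w'|-r)_++\|y'\|.
\end{equation}
Construct $C$ as in Section \ref{sec-example}, with $4\beta<\kappa$. We show that the disconnected set
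$C\times Z$ is Chebyshev for $\|\cdot\|'$.

Let $x=(s,w,y)\notin C\times Z$. Let $c$ be the point of $C$ nearest to $(s,w)$ in the maximum norm, and
let $r>0$ be its distance. Then $(c,y)\in x+rQ\subset x+rU'$. It suffices to prove that $x+rU'$ contains
no other point of $C\times Z$.

So let $x+(s',w',y')$ be a point of $C\times Z$ in this ball. Let $w''$ be the point of $B(0,r)$ closest
to $w'$, so that $|w'-w''|\le\Delta$. If our point lies in $C^+\times Z$, then (\ref{eq-corner}) gives
\[
g(w+w'')\le s+s'+4\beta\Delta\le s+r-(\kappa-4\beta)\Delta.
\]
If it lies in $C^-\times Z$, we obtain in the same way
\[
k(w_1+w_1'')\le r-s-(\kappa-4\beta)\Delta.
\]
If $\Delta>0$, one of the points $(s\pm r,w+w'')$ is therefore an interior point of $C$. This is
impossible, since its distance from $(s,w)$ is $r=\dist((s,w),C)$. Hence $\Delta=0$. Our point then lies
in $x+rQ$, and so it equals $(c,y)$. \hfill$\Box$

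\section{Proof of Theorem \ref{theo-discrete}} \label{sec-discrete}

By a theorem of Pisier \cite{p}, a superreflexive space $E$ has an equivalent norm $N$ such that, for some
$p>1$ and $K>0$,
\[
N(x+y)^p+N(x-y)^p\le2N(x)^p+KN(y)^p\qquad\text{for all }x,y\in E.
\]
This has the following consequence, with a constant $M$ depending only on $E$. If vectors
$y_1,y_2,\dots$ of norm at most $1$ are given one after another, then one can choose each sign
$\sigma_i=\pm1$, knowing only $y_1,\dots,y_i$, so that
\begin{equation} \label{eq-signs}
\Big\|\sum_{i=1}^n\sigma_iy_i\Big\|\le Mn^{1/p}.
\end{equation}
Fix $n$ with $Mn^{1/p}<n/2$, and put $\eta=2^{-n-1}$.

Let $C\subset E$ be a Chebyshev set, and let $(a,b)$ be a pair of distinct points of $C$. We call
$\|a-b\|$ its length. The midpoint $m=\frac12(a+b)$ is equally far from $a$ and from $b$, so its nearest
point $c\in C$ satisfies
\[
\|c-m\|<\tfrac12\|a-b\|.
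\]
Thus $(a,c)$ and $(c,b)$ are pairs of distinct points of $C$, both shorter than $(a,b)$. We call them the
children of $(a,b)$.

\smallskip
{\it Claim:} A pair of length $l$ has a descendant in the $n$-th generation of length less than
$(1-\eta)l$.

We may assume $l=2$. With $x=\frac12(b-a)$ and $y=c-m$, the half-differences of the two children are
$\frac12(x+y)$ and $\frac12(x-y)$. Along a line of descent the half-differences therefore satisfy
\[
x_i=\tfrac12(x_{i-1}+\sigma_iy_i),\qquad\|y_i\|<\|x_{i-1}\|\le1.
\]
Here $y_i$ is determined by the pair of generation $i-1$, and the sign $\sigma_i$ selects the child.
Choose the signs so that (\ref{eq-signs}) holds. The vector $x_n$ is a convex combination of
$x_0,\sigma_1y_1,\dots,\sigma_ny_n$, in which all weights are at least $2^{-n}$.

Assume that $\|x_n\|\ge1-\eta$. A functional $\phi$ of norm one with $\phi(x_n)=\|x_n\|$ then satisfies
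$\phi(\sigma_iy_i)\ge1-2^n\eta=\frac12$ for every $i$. Hence $\|\sum\sigma_iy_i\|\ge n/2$, contrary to
(\ref{eq-signs}). The claim follows.

\smallskip
Starting from any pair and applying the claim repeatedly, we obtain pairs $(a_j,b_j)$ whose lengths
$l_j>0$ decrease geometrically. Every child shares a point with its parent, so
$\|a_{j+1}-a_j\|\le(n+1)l_j$. The sequences $(a_j)$ and $(b_j)$ thus converge to a common limit in $C$.
Since $a_j\ne b_j$, this limit is an accumulation point of $C$. \hfill$\Box$

\end{document}
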